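\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{ann}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\pd}{pd}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Global parameter test ideals via linkage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Katzman, Murru, Velez and Zhang on the existence of
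global parameter test ideals. We use a link to express the tight closure of each parameter ideal as a colon ideal.
The Cohen-Macaulay case, the generalized Cohen-Macaulay case and the case of isolated non-Cohen-Macaulay points
all follow from this one formula. In the last case the points no longer need to be isolated in the non-$F$-rational locus.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative, Noetherian and of prime characteristic $p$, and $q$ stands for a power $p^e$ with $e\geq 0$.
Recall from \cite{HH90} that an element $z$ lies in the \emph{tight closure} $J^*$ of an ideal $J$ when some element
outside the minimal primes multiplies $z^q$ into the Frobenius power $J^{[q]}$ for all large $q$.
We are concerned with the multipliers that work for all \emph{parameter ideals} of a local ring, that is,
for all ideals generated by a full system of parameters.

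\begin{defi}[cf.~\cite{Smith}]
The \emph{parameter test ideal} of a local ring $D$ is $\tau^D=\bigcap_J (J:J^*)$, where $J$ runs over the parameter ideals of $D$.
Its elements outside the minimal primes of $D$ are the \emph{parameter test elements}.
\end{defi}

By Krull's intersection theorem, allowing partial systems of parameters gives the same ideal.
If $c$ is a parameter test element and $z\in J^*$, then $cz^q\in J^{[q]}$ for every $q$, because $z^q\in (J^{[q]})^*$.

For a quotient $S$ of a suitable regular ring, Katzman, Murru, Velez and Zhang found an explicit ideal $Z$ which extends to
the parameter test ideal of every Cohen-Macaulay localization of $S$ and of its completion. They went on to treat
generalized Cohen-Macaulay rings and certain rings with isolated non-Cohen-Macaulay points \cite[Theorems 6.3, 6.8 and 6.9]{KMVZ}.
Their proof starts from Smith's description of $\tau^D$ in terms of top local cohomology. It carries the Frobenius action on that module
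through local duality and through a Matlis duality for modules over skew-polynomial rings, and then shows that
Frobenius roots and $\star$-closures commute with localization and completion. The two further cases also use colon-killers
and localization theorems for tight closure. For $F$-finite rings one can work instead with the trace of Frobenius on the
canonical module (cf.~\cite[\S 4]{M2}), but the connection with parameter ideals is again made through local duality and Smith's description.

In this paper we prove all three theorems, with the same ideal $Z$, and use none of these ingredients.
We show directly that the tight closure of a parameter ideal is a colon ideal (Proposition \ref{Proposition: colon formula}).
This traps the parameter test ideal between $\fa Z$ and $Z$, where $\fa$ defines the non-Cohen-Macaulay locus, and
Theorems \ref{Theorem: CM}, \ref{Theorem: gCM} and \ref{Theorem: isolated} follow.
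Apart from the flatness of Frobenius, the argument needs only textbook commutative algebra, and its one duality is
the equality $(0:(0:J))=J$ in an Artinian complete intersection.

\section{Frobenius tools: stable submodules and $\star$-closures}

In this section we define $Z$ and prove the one property of $\star$-closures that we need.
Our standing hypotheses are those of \cite[\S 6]{KMVZ}.

\begin{notation}\label{Notation: standing}
Let $R$ be a regular ring and let $F$ be its Frobenius functor, that is, extension of scalars along $r\mapsto r^p$.
This functor is exact \cite{Kunz}. We assume that Frobenius is \emph{intersection flat}:
$F(\bigcap_\lambda L_\lambda)=\bigcap_\lambda F(L_\lambda)$ for every family of submodules of a finitely generated $R$-module.
Let $S=R/I$, and let $c\in R$ map to a parameter test element of the completion $\widehat{S_P}$ for every prime $P\supseteq I$.
By faithful flatness, $c$ also maps to a parameter test element of each $S_P$.
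\end{notation}

Let $M$ be a finitely generated $R$-module with an $R$-linear map $\theta:M\to F(M)$.
Call a submodule $L$ \emph{stable} if $\theta(L)\subseteq F(L)$. Intersections of stable submodules are stable,
so each submodule $V$ lies in a smallest stable submodule $V^\star$. This is the $\star$-closure of \cite{Katzman} and \cite{KZ}.
The next lemma restates, without Frobenius roots, the iterative description of $V^\star$ given there.

\begin{lem}\label{Lemma: star}
Let $\varphi_0:M\to X$ be a map to any $R$-module, and define $\varphi_e:M\to F^e(X)$ by $\varphi_{e+1}=F(\varphi_e)\circ\theta$.
Then $\varphi_0(V^\star)=0$ if and only if $\varphi_e(V)=0$ for all $e\geq 0$.
\end{lem}

\begin{proof}
If $\varphi_e$ kills $V^\star$, then $F(\varphi_e)$ kills $F(V^\star)\supseteq\theta(V^\star)$, so $\varphi_{e+1}$ kills $V^\star$.
Conversely, suppose that $L=\bigcap_e\ker\varphi_e$ contains $V$. We have $F(L)=\bigcap_e\ker F(\varphi_e)$, and this contains $\theta(L)$
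because each $\varphi_{e+1}$ kills $L$. So $L$ is stable and $V^\star\subseteq L\subseteq\ker\varphi_0$.
\end{proof}

\begin{notation}
Fix an integer $h\geq 0$ and put $\omega=\Ext^h_R(S,R)$. The surjection $R/I^{[p]}\to R/I$ induces
$\theta:\omega\to\Ext^h_R(R/I^{[p]},R)=F(\omega)$. Define
$$Z=\Ann_R\bigl(\omega/(c\omega)^\star\bigr),\qquad \fa_i=\Ann_R\Ext_R^{h+i}(S,R),\qquad \fa=\prod_{i\geq 1}\fa_i .$$
Almost all $\fa_i$ equal $R$, since $S$ has finite projective dimension.
\end{notation}

If $\theta$ is written with matrices as $\Coker A\xrightarrow{U}\Coker A^{[p]}$, the stable submodules of $\omega$ correspond to the modules
$\Image A\subseteq L\subseteq R^\alpha$ with $UL\subseteq L^{[p]}$. Hence $Z$ is the ideal which appears in \cite[Theorem 6.3]{KMVZ} as
$$\left(0:_R\frac{R^\alpha}{(\Image A+cR^\alpha)^{\star U}}\right).$$
For a prime $P\supseteq I$ with $\height IR_P=h$, the Auslander-Buchsbaum formula gives
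\begin{equation}\label{Equation: CM locus}
\fa\not\subseteq P\iff \pd_{R_P}S_P\leq h\iff S_P\text{ is Cohen-Macaulay}.
\end{equation}

\section{Linkage tools: tight closure as a colon ideal}

In this section we work at one prime and replace $\omega$ and $(c\omega)^\star$ by ideals.
The description of a canonical module by a link goes back to Peskine and Szpiro \cite{PS}, and the element $g^{p-1}$ below is familiar from
Fedder's criterion \cite{Fedder}. Parameter test submodules have been described through links in \cite{MPRTZ}.

\begin{notation}\label{Notation: local}
Let $P\supseteq I$ be a prime such that all minimal primes of $IR_P$ have height $h$.
Let $T$ be either $R_P$ or its completion. We keep the names $I$ and $\fa$ for $IT$ and $\fa T$, and we put
$D=T/I$ and $d=\dim D=\dim T-h$. Choose a regular sequence $f_1,\dots,f_h$ in $IR_P$ and write
$$\ff=(f_1,\dots,f_h)T,\qquad g=f_1\cdots f_h,\qquad B=T/\ff,\qquad K=(\ff:I).$$
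\end{notation}

Rees's change of rings \cite[Lemma 3.1.16]{BH} gives isomorphisms
\begin{equation}\label{Equation: Rees}
\Ext_T^{h+i}(N,T)\cong\Ext_B^i(N,B)\qquad(i\geq 0),
\end{equation}
natural in the $B$-module $N$. By the case $i=0$, the surjection $B\to D$ identifies $\omega\otimes_R T=\Ext^h_T(D,T)$ with the
submodule of $\Ext^h_T(B,T)$ killed by $I$. The Koszul complex identifies $\Ext^h_T(B,T)$ with $T/\ff$, and this submodule with $K/\ff$.

Let $\iota:\omega\to T/\ff$ be the resulting map. Define an ideal $\ff\subseteq W\subseteq K$ by letting $W/\ff$ be generated by $\iota((c\omega)^\star)$.
Then $K/W\cong(\omega/(c\omega)^\star)\otimes_R T$, and since $T$ is flat over $R$,
\begin{equation}\label{Equation: Z}
ZT=(W:K).
\end{equation}

We shall compare $W$ only with ideals of finite colength. These are the same for $R_P$ and its completion,
which is why the two rings can be treated together.

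\begin{lem}\label{Lemma: W}
Let $L\supseteq\ff$ be an ideal of finite colength in $T$. Then $W\subseteq L$ if and only if $cg^{q-1}K\subseteq L^{[q]}$ for all $q$.
\end{lem}

\begin{proof}
The surjection $T/\ff^{[p]}\to T/\ff$ lifts to a map of Koszul complexes which is multiplication by $g^{p-1}$ in degree $h$.
Applying $\Ext^h_T(-,T)$ to the square of surjections formed by $T/\ff^{[p]}$, $T/\ff$, $T/I^{[p]}$ and $T/I$ therefore shows that
$$
\begin{CD}
\omega @>{\theta}>> F(\omega)\\
@V{\iota}VV @VV{r\otimes v\,\mapsto\, r\iota(v)^p}V\\
T/\ff @>{g^{p-1}}>> T/\ff^{[p]}
\end{CD}
$$
commutes.

As $L$ has finite colength, $T/L^{[q]}=R_P/(L\cap R_P)^{[q]}$. Since $F$ commutes with localization, the map
$r\otimes t\mapsto rt^p$ identifies $F(T/L^{[q]})$ with $T/L^{[pq]}$.
Let $\varphi_0:\omega\to T/L$ be induced by $\iota$. We claim that the map $\varphi_e:\omega\to T/L^{[q]}$ of Lemma \ref{Lemma: star} is
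$v\mapsto g^{q-1}\iota(v)$. Indeed, if this holds for $e$ and $\theta(v)=\sum_j r_j\otimes v_j$, then
$$\varphi_{e+1}(v)=\sum_j r_j\varphi_e(v_j)^p=g^{pq-p}\sum_j r_j\iota(v_j)^p=g^{pq-1}\iota(v).$$
Now apply Lemma \ref{Lemma: star} with $V=c\omega$, recalling that $\iota(\omega)$ generates $K/\ff$.
\end{proof}

By a \emph{lifted parameter ideal} we mean an ideal $Q=\ff+(x_1,\dots,x_d)$ such that $f_1,\dots,f_h,x_1,\dots,x_d$ is a system of parameters of $T$.
Then $QD$ is a parameter ideal of $D$, and every parameter ideal $(x_1,\dots,x_d)D$ arises in this way.
To see this, suppose that $f_1,\dots,f_h,x_1,\dots,x_{i-1}$ is already part of a system of parameters.
The minimal primes over these elements have dimension $d-i+1$, while $\dim D/(x_1,\dots,x_i)D=d-i$, so none of them contains $I+(x_i)$.
By prime avoidance \cite[Theorem 124]{Kaplansky}, adding a suitable element of $I$ to $x_i$ moves it outside all of them.

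For a lifted parameter ideal $Q$ the ring $T/Q$ is Artinian and Gorenstein, so
\begin{equation}\label{Equation: double colon}
(Q:(Q:J))=Q+J\quad\text{for every ideal } J\subseteq T
\end{equation}
(cf.~\cite[3.2.15]{BH}). The next lemma is a dimension-shifting argument of the kind used by Roberts and Schenzel (cf.~\cite[\S 8.1]{BH}).

\begin{lem}\label{Lemma: link}
Every lifted parameter ideal $Q$ satisfies
$$\fa\,(Q:K)\subseteq Q+I\subseteq (Q:K).$$
\end{lem}

\begin{proof}
The second inclusion holds because $IK\subseteq\ff$. For the first, break the Koszul resolution of $\Omega_0=T/Q$ over $B$ into short exact sequences
$0\to\Omega_{i+1}\to B^{\binom{d}{i}}\to\Omega_i\to 0$, with $\Omega_{d+1}=0$. They yield exact sequences
$$\Ext^i_B(D,B)^{\binom{d}{i}}\longrightarrow\Ext^i_B(D,\Omega_i)\longrightarrow\Ext^{i+1}_B(D,\Omega_{i+1}).$$
For $i\geq 1$ the left term is killed by $\fa_i$, by (\ref{Equation: Rees}), so by descending induction the middle term is killed by $\fa_i\cdots\fa_d$.
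In particular $\fa$ kills $\Ext^1_B(D,\Omega_1)$. For $i=0$ the first arrow is the natural map $K/\ff\to(Q:I)/Q$, and hence $\fa\,(Q:I)\subseteq Q+K$.
Multiplying by $(Q:K)$ gives $\fa\,(Q:K)(Q:I)\subseteq Q$, and (\ref{Equation: double colon}) with $J=I$ finishes the proof.
\end{proof}

We can now compute tight closures. The formula below extends the well known equality $J^*=(J:\tau^D)$ for parameter ideals
of Gorenstein rings (cf.~\cite{Huneke}, and \cite{Vraciu} for its use with linkage).

\begin{prop}\label{Proposition: colon formula}
Every lifted parameter ideal $Q$ satisfies
$$(QD)^*=(Q:W)/I.$$
\end{prop}

\begin{proof}
Write $Q=\ff+(x_1,\dots,x_d)$ and put $Q_q=\ff+(x_1^q,\dots,x_d^q)$. This is a lifted parameter ideal with image $(QD)^{[q]}$.
The generators of $Q$ form a regular sequence in any order, so $(Q^{[q]}:g^{q-1})=Q_q$.
For $z\in T$, the flatness of Frobenius gives $(Q:z)^{[q]}=(Q^{[q]}:z^q)$. Lemma \ref{Lemma: W} with $L=(Q:z)$ now shows that
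\begin{align*}
zW\subseteq Q&\iff cz^qg^{q-1}K\subseteq Q^{[q]}\ \text{ for all } q\\
&\iff cz^q\in(Q_q:K)\ \text{ for all } q.
\end{align*}
If $z$ maps into $(QD)^*$, then $cz^q\in Q_q+I\subseteq(Q_q:K)$ for all $q$, so $zW\subseteq Q$.

For the converse, note that $S$ is Cohen-Macaulay at its minimal primes. By (\ref{Equation: CM locus}) and prime avoidance,
some $a\in\fa$ lies in no minimal prime of $S_P$, and hence, by going-down, in no minimal prime of $D$.
If $zW\subseteq Q$, Lemma \ref{Lemma: link} gives $acz^q\in Q_q+I$ for all $q$, so $z$ maps into $(QD)^*$.
\end{proof}

\section{The global parameter test ideal}

In this section we deduce the three theorems of \cite{KMVZ}, which extend Smith's localization theorem for Cohen-Macaulay local rings \cite{Smith}.
Notation \ref{Notation: standing} remains in force. All three come from the following pair of inclusions.
The idea of such a lower bound is taken from \cite[Lemma 6.6]{KMVZ}, where it is phrased with colon-killers and local cohomology.

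\begin{thm}\label{Theorem: bounds}
Let $P\supseteq I$ be a prime such that all minimal primes of $IR_P$ have height $h$, and let $D$ be $S_P$ or $\widehat{S_P}$. Then
$$\fa ZD\subseteq\tau^D\subseteq ZD.$$
\end{thm}

\begin{proof}
Adopt Notation \ref{Notation: local} and let $Q$ be a lifted parameter ideal.
Since $ZK\subseteq W$, Lemma \ref{Lemma: link} gives
$$\fa Z\,(Q:W)\subseteq\fa\,(Q:K)\subseteq Q+I.$$
By Proposition \ref{Proposition: colon formula}, this is the first inclusion.

Now let $r\in T$ map into $\tau^D$. Then $r(Q:W)\subseteq Q+I$, so $rK(Q:W)\subseteq Q$, and (\ref{Equation: double colon}) gives $rK\subseteq Q+W$.
The same holds with $Q_q$ in place of $Q$. As $\ff\subseteq W$, Krull's intersection theorem gives $rK\subseteq\bigcap_q(Q_q+W)=W$.
Thus $r\in ZT$ by (\ref{Equation: Z}).
\end{proof}

\begin{thm}[cf.~{\cite[Theorem 6.3]{KMVZ}}]\label{Theorem: CM}
If $S_P$ is Cohen-Macaulay and $\height IR_P=h$, then $ZS_P$ and $Z\widehat{S_P}$ are the parameter test ideals of $S_P$ and $\widehat{S_P}$.
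The product of the ideals $Z$ over all $h\geq 0$ has this property at every prime in the Cohen-Macaulay locus of $S$.
\end{thm}

\begin{proof}
The ring $S_P$ is equidimensional, so Theorem \ref{Theorem: bounds} applies, and $\fa\not\subseteq P$ by (\ref{Equation: CM locus}).
For any other value of $h$ we have $\omega_P=0$ and so $ZR_P=R_P$.
\end{proof}

Recall that a local ring $(S,\fm)$ is \emph{generalized Cohen-Macaulay} when the modules $\HH^i_{\fm}(S)$ with $i<\dim S$ are of finite length.
We need only the standard fact that such a ring is equidimensional and is Cohen-Macaulay at every prime other than $\fm$ (cf.~\cite[9.5.7]{BS}).

\begin{thm}[cf.~{\cite[Theorem 6.8]{KMVZ}}]\label{Theorem: gCM}
If $(S,\fm)$ is local and generalized Cohen-Macaulay, then $(\tau^S)_P=\tau^{S_P}$ for all primes $P$ of $S$.
\end{thm}

\begin{proof}
Let $h$ be the common height of the minimal primes of $I$. Theorem \ref{Theorem: bounds} at $\fm$ gives $\fa ZS\subseteq\tau^S\subseteq ZS$.
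If $P\neq\fm$, then $\fa S_P=S_P$, so $(\tau^S)_P=ZS_P=\tau^{S_P}$ by Theorem \ref{Theorem: CM}. The case $P=\fm$ is trivial.
\end{proof}

Our last theorem is stronger than its counterpart in \cite{KMVZ} in two ways: it assumes nothing about the non-$F$-rational locus, and it includes completions.

\begin{thm}[cf.~{\cite[Theorem 6.9]{KMVZ}}]\label{Theorem: isolated}
Suppose that all minimal primes of $I$ have height $h$, and that the non-Cohen-Macaulay locus of $S$ consists of maximal ideals $\fm_1,\dots,\fm_t$.
Let $\tau_i$ be the contraction of $\tau^{S_{\fm_i}}$ to $S$, and put $\tau=ZS\cap\tau_1\cap\dots\cap\tau_t$.
Then $\tau S_P$ and $\tau\widehat{S_P}$ are the parameter test ideals of $S_P$ and $\widehat{S_P}$, for all primes $P$ of $S$.
\end{thm}

\begin{proof}
By (\ref{Equation: CM locus}) there is an $n$ with $\fm_i^nS_{\fm_i}\subseteq\fa S_{\fm_i}$ for all $i$.
Theorem \ref{Theorem: bounds} gives $\fm_i^nZS\subseteq\tau_i$, so $ZS_P\subseteq\tau_iS_P$ whenever $P\neq\fm_i$.
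Hence $\tau S_P=ZS_P$ on the Cohen-Macaulay locus, where Theorem \ref{Theorem: CM} applies. For $D=S_{\fm_i}$ we get $\tau D=ZD\cap\tau^D=\tau^D$.

It remains to show that $\tau^{\widehat D}=\tau^D\widehat D$ for this $D$. The parameter ideals of $\widehat D$ are the extensions of the parameter ideals $J$ of $D$.
Colons commute with flat extension, so Proposition \ref{Proposition: colon formula} gives $(J\widehat D:(J\widehat D)^*)=(J:J^*)\widehat D$.
Therefore $\tau^{\widehat D}$ contracts to $\tau^D$. It is also extended from $D$, because it lies between $\fm_i^nZ\widehat D$ and $Z\widehat D$,
and $ZD/\fm_i^nZD$ has finite length.
\end{proof}

\begin{rem}
In \cite{KMVZ} one has $h=\dim R-\dim S$, and the proofs there tacitly take this to be the height of every minimal prime of $I$.
We have made the condition on heights explicit because the formulas fail without it.
Take $R=\mathbb{F}_p[x,y,w]$ and $I=(x-1)\cap(w,y^2-x^3)$, so that $h=1$. At the origin $S$ is a cusp, which is Cohen-Macaulay and has
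$y\in(x)^*\setminus(x)$, so its parameter test ideal is proper. But $\omega$ vanishes at the origin, so $Z$ is the unit ideal there.
So are the $\tau_i$: the points where the two components meet are isolated singularities, and hence $\tau_i$ contains a power of $\fm_i$
(cf.~\cite[Theorem 6.1]{HH94}).
\end{rem}

\end{document}
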